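\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,tikz}

\newtheorem{theorem}{Theorem}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cM}{\mathcal M}
\newcommand{\cS}{\mathcal S}
\newcommand{\cW}{\mathcal W}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\bx}{\bar x}
\newcommand{\by}{\bar y}
\newcommand{\bw}{\bar w}
\newcommand{\qs}{\mathbb Q}

\begin{document}

\title{Gessel's walks and the critical Ising model on planar maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gessel's walks stay in the first quadrant and take their steps in $\{\rightarrow,\nearrow,\leftarrow,\swarrow\}$. Like Kreweras' walks, they have an algebraic generating function. For Kreweras' walks, this is explained by a bijection with planar triangulations. Which maps lie behind Gessel's walks?

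We show that they are quadrangulations decorated with an Ising configuration. More precisely, we construct a bijection between Gessel excursions of length $2n$ and tree-like arrangements of such quadrangulations having $n+1$ vertices in total. This gives Gessel's numbers a positive quadratic recursion of Tutte's type. The polynomial equation responsible for algebraicity then comes from a simple deletion in the maps.

We also count these quadrangulations, and find that their number has the exponent $-7/3$ of the critical Ising model. A long random Gessel excursion encodes one giant uniform quadrangulation, which holds a proportion $5/7$ of the vertices.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{Gessel walk} starts at $(0,0)$, takes its steps in $\{\rightarrow,\nearrow,\leftarrow,\swarrow\}$ and never leaves the first quadrant. It is an \emph{excursion} if it ends at $(0,0)$. Gessel conjectured that the number of excursions of length $2n$ is
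\begin{equation}\label{gessel}
g_n=16^n\,\frac{(1/2)_n(5/6)_n}{(2)_n(5/3)_n},
\end{equation}
where $(a)_n=a(a+1)\cdots(a+n-1)$. This was proved with the help of a computer in~\cite{KKZ}. Bostan and Kauers~\cite{BK} then discovered that the series $Q(x,y;t)$, which counts all Gessel walks by endpoint and length, is algebraic. Later proofs use complex analysis~\cite{BKR}, formal power series~\cite{BMgessel}, invariants~\cite{BBMR} or spectral theory~\cite{Budd}.

The same numbers arise in a non-convex cone. If $c_{i,j}(n)$ counts the $n$-step square lattice walks from $(-1,0)$ to $(i,j)$ that avoid the negative quadrant, then $g_n=c_{-1,0}(2n)-c_{0,-1}(2n)$. When she began the study of this cone, Bousquet-M\'elou~\cite{BM} stressed that algebraicity had no combinatorial explanation, and placed the search for more combinatorial proofs first among her open problems. The theory has since advanced a great deal, mostly by analytic means (see~\cite{EP}).

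The kind of explanation one hopes for exists for Kreweras' walks, which have steps $\leftarrow,\downarrow,\nearrow$. Bernardi~\cite{Bernardi} showed that they encode planar triangulations, and these can be seen as carrying a site percolation~\cite{BHS}. Several other quadrant models encode decorated maps (see~\cite{Biane}). For Gessel's model there is a hint. Its coordinates have correlation $1/\sqrt2$, which the theory of mating of trees associates with the critical Ising model~\cite{GHS}. However, Sheffield's encoding of Ising-weighted maps~\cite{Sheffield} produces walks with dependent steps, and we know of no earlier bijection between Gessel's walks and a model of statistical mechanics on maps.

\medskip
We construct one in this paper. The maps are quadrangulations with black and white vertices, in which white vertices are never adjacent and every inner face contains one of them. Such a colouring is an Ising configuration in disguise. We forbid the shortest domain walls, and assemble the resulting maps into trees, which we call \emph{cacti}. Our main result is:
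\begin{quote}
\emph{Gessel excursions of length $2n$ are in bijection with cacti having $n+1$ vertices.}
\end{quote}
The boundary length of the cactus is read on the last steps of the walk. Deleting the root edge then gives a new recursion for Gessel's numbers: $\sum_n g_n\tau^n=\sum_{k\ge0}d_k$, where
\begin{equation}\label{rec}
d_k=\mathbf 1_{k=0}+d_{k+1}+\tau\sum_{i+j=k-1}d_id_j+\tau\sum_{m\ge1,\ \ell\ge0}\binom{m+\ell}{\ell}d_{k+m}\,d_\ell .
\end{equation}
A second deletion, this time next to a domain wall, gives a polynomial equation with one catalytic variable. Gessel's walks are thus algebraic for the reason that makes so many families of maps algebraic. Finally, the bijection explains the exponent in $g_n\sim c\,16^nn^{-7/3}$. The decorated quadrangulations themselves have this exponent, and a large cactus consists of one giant quadrangulation with smaller ones attached.

Several ingredients come from earlier work. We use Tutte's deletion of the root edge, and cut maps along loops as Borot, Bouttier and Guitter do~\cite{BBG}. The description of a Gessel walk by two non-crossing paths is in~\cite{Sun}. Our factorization of Kreweras words is modelled on the one that describes percolation interfaces in~\cite{BHS}. A different link between lattice walks and loop-decorated maps was found by Budd~\cite{BuddPeel}. There the walk describes the exploration towards a marked point, rather than the whole map.

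The bijection is built in Section~\ref{sec:bij}. In Section~\ref{sec:alg} we derive the catalytic equation from the maps and solve it by hand, thus recovering~\eqref{gessel} and the algebraicity of $Q$. Section~\ref{sec:crit} counts the quadrangulations and describes large cacti. Open questions are collected in Section~\ref{sec:final}.

\medskip
\noindent{\bf Notation.} Our classes of objects are graded by a size, with finitely many objects of each size. We write $\cong$ for an explicit size-preserving bijection and $+$ for disjoint union. Sizes add in products, and $\tau\cA$ is the class $\cA$ with all sizes increased by $1$. In generating functions, the variable $\tau=t^2$ records the size. We write $\bx=1/x$, and similarly for other variables.

\section{The bijection}\label{sec:bij}

A \emph{quadrangulation of perimeter $2k$} is a planar map, rooted at a corner of its outer face, whose outer face has degree $2k$ and whose inner faces have degree $4$. Multiple edges are allowed, and the boundary need not be simple. For $k=0$ the map is a single vertex.

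We colour the vertices black or white in such a way that the root vertex is black, no edge joins two white vertices, and every inner face has a white corner. An edge is \emph{black} if both its ends are. An inner face is \emph{plain} if it has two white corners, and then it has no black side. Otherwise it is \emph{mixed}, and has exactly two black sides. Joining the midpoints of these two sides in every mixed face produces disjoint curves, called \emph{walls}, which are closed or end on the boundary. The \emph{outer length} of a closed wall is the number of faces it crosses whose white corner lies on the same side of the wall as the outer face.

An \emph{Ising quadrangulation} is a coloured quadrangulation in which every closed wall has outer length at least $2$. We need two kinds of them:
\begin{itemize}
\item a \emph{trunk} has no black edge on its boundary, so that colours alternate there;
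\item a \emph{bud} has perimeter $2$, and its root vertex has a white neighbour.
\end{itemize}
A \emph{branch} is a bud in which each non-root vertex carries a finite, possibly empty, sequence of branches. A \emph{cactus} is a trunk in which each vertex carries such a sequence. Both are finite objects. The trunk and the buds of a cactus are its \emph{blocks}. The \emph{perimeter} of a cactus is that of its trunk, and its \emph{size} is the total number of non-root vertices in its blocks. If the root of each bud is identified with the vertex that carries it, a cactus of size $n$ has $n+1$ vertices.

The \emph{final run} of a Gessel excursion is its longest suffix formed of steps $\rightarrow$ and $\swarrow$.

\begin{theorem}\label{thm:main}
For all $n,k\ge0$, there is an explicit bijection between Gessel excursions of length $2n$ whose final run has length $k$, and cacti of size $n$ and perimeter $2k$.
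\end{theorem}

\begin{cor}\label{cor:rec}
Let $d_k$ count Gessel excursions with a final run of length $k$, by half-length. These series satisfy~\eqref{rec}.
\end{cor}

\noindent{\bf Remarks}\\
1. Give the spin $+$ to the black vertices at even distance from the root and to the white vertices at odd distance, and the spin $-$ to the others. An edge is black exactly when its ends have opposite spins. Hence walls are the domain walls of an Ising configuration, or the loops of an $O(1)$ model.\\
2. Since $d_k=O(\tau^k)$, Equation~\eqref{rec} determines all these series. Modulo $\tau^5$,
\begin{gather*}
d_0=1+\tau+5\tau^2+37\tau^3+332\tau^4,\qquad d_1=\tau+4\tau^2+28\tau^3+245\tau^4,\\
d_2=2\tau^2+15\tau^3+135\tau^4,\qquad d_3=5\tau^3+56\tau^4,\qquad d_4=14\tau^4 .
\end{gather*}
The coefficients add up to $1,2,11,85,782$, as they should.\\
3. The excursion $\nearrow\swarrow$ is sent to the trunk formed of one edge, and $\rightarrow\leftarrow$ to a vertex carrying a one-edge bud. The first wall appears with $\rightarrow\rightarrow\leftarrow\leftarrow$, which gives a vertex carrying a bud whose only inner face is mixed.

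\medskip
We will embed walks and cacti into two larger families, indexed by two integers, and show that these families decompose in the same way. No signs or cancellations are involved.

\subsection{Warming up: deleting the root edge}
Let $\cD_k$ be the class of cacti of perimeter $2k$, and let $\cD=\sum_k\cD_k$. The \emph{trivial} cactus $\circ$ is a vertex carrying nothing. By Euler's formula, a trunk of perimeter $2k$ with $f$ inner faces has $f+k+1$ vertices, so the elements of $\cD_k$ have size at least $k$. Let $\cS(m,\ell)$ be the set of sequences formed of $m$ symbols \emph{out} and $\ell$ symbols \emph{in}. They have size $0$.

\begin{prop}\label{prop:tutte}
For $k\ge0$,
\begin{equation}\label{tutte}
\cD_k\cong\mathbf 1_{k=0}\{\circ\}+\cD_{k+1}+\tau\sum_{i+j=k-1}\cD_i\times\cD_j+\tau\sum_{m\ge1,\ \ell\ge0}\cS(m,\ell)\times\cD_{k+m}\times\cD_\ell .
\end{equation}
\end{prop}

\begin{proof}
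In all operations below, branches stay with the vertices that carry them. Assume first that $k\ge1$, and let $e$ be the boundary edge of the trunk that follows the root corner. There are three cases.

If $e$ is a bridge, deleting it leaves two trunks whose half-perimeters add up to $k-1$. We root the one containing the white end of $e$ at the next black corner, or colour it black if it is a single vertex. This gives the third term of~\eqref{tutte}.

If $e$ borders a plain face, deleting it leaves a trunk of perimeter $2k+2$. We recover $e$ by joining the root corner to the corner three steps further along the boundary. This gives the second term.

Otherwise $e$ borders a mixed face $F$. The wall through $F$ is closed, and the white corner of $F$ lies on its outer side. Let $m+1\ge2$ be its outer length, and let $\ell$ be the number of the other faces it crosses. The wall is a simple cycle of the dual map, so removing the black edges it crosses leaves exactly two components. The ring of crossed faces becomes a face of degree $2m+2$ of the outer component, and the outer face, of degree $2\ell$, of the inner one. Colours alternate along both faces, and the other walls keep their outer lengths.

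We now delete $e$, and root the inner component at the corner that was opposite to the white corner of $F$. This gives trunks of perimeters $2(k+m)$ and $2\ell$. Turning around the ring from $F$, we record the side of each of the $m+\ell$ remaining white corners, and obtain an element of $\cS(m,\ell)$. Conversely, $e$ is recovered by joining the root corner of the first trunk to the corner $2m+1$ steps further. The second trunk is placed in the new face, and the sequence dictates how to fill the ring. This gives the fourth term. In the bridge case and in this case, one more vertex has become a root, whence the factors~$\tau$.

Now let $k=0$. A non-trivial cactus is a non-empty sequence of branches. We take the first one, and let the root of its bud carry the others. If the second boundary vertex of this bud is white, we have an arbitrary element of $\cD_1$. If it is black, a wall joins the two boundary edges. Cutting along it as above gives a trunk of perimeter $2m$ containing the root, a trunk of perimeter $2\ell$ rooted at the second vertex, and an element of $\cS(m,\ell)$. The root has a white neighbour if and only if $m\ge1$, so we obtain the fourth term.
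\end{proof}

Corollary~\ref{cor:rec} thus follows from Theorem~\ref{thm:main}.

\subsection{Reduction to Kreweras walks with a forbidden factor}
Let $a=(-1,0)$, $b=(0,-1)$ and $c=(1,1)$. From now on, a \emph{word} is a sequence of these steps that starts at $(0,0)$, stays in the first quadrant, and \emph{has no factor $cb$}. Its size is the number of letters $c$.

\begin{lemma}\label{lem:words}
Gessel excursions of length $2n$ with a final run of length $k$ are in bijection with words of size $n$ ending at $(0,k)$.
\end{lemma}

\begin{proof}
Call $\rightarrow,\nearrow$ \emph{forward} and $\leftarrow,\swarrow$ \emph{backward}. Call $\nearrow,\leftarrow$ \emph{high} and $\rightarrow,\swarrow$ \emph{low}. These two attributes determine the step. The abscissa of a walk is its number of forward steps minus its number of backward steps. Its ordinate is its number of high steps minus its number of backward steps.

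An excursion is thus a Dyck sequence of forward and backward steps, together with a sequence of $n$ high and $n$ low steps, such that the $j$th high step comes no later than the $j$th backward step for each $j$. Let $L_j$ be the number of low steps before the $j$th high step, with $L_0=0$. Let $F_j$ be the number of forward steps before the $j$th backward step. The condition reads $L_j\le F_j$.

Write $c$ for each forward step and $a$ for each backward step, and insert $L_j-L_{j-1}$ letters $b$ after the $j$th $a$. The ordinate after this insertion is $F_j-L_j$. We obtain in this way, exactly once, each word of size $n$ ending on the $y$-axis. Its final ordinate $n-L_n$ is the length of the final run.
\end{proof}

\subsection{Two decompositions of words}
We define two kinds of \emph{pieces}. The \emph{horizontal} pieces are $a$ and the sequences $cub$, where $u$ is a non-empty word ending on the $x$-axis. The \emph{vertical} pieces are $b$ and the sequences $cua$, where $u$ is a word ending on the $y$-axis. If $u$ ends at $(i,0)$, the displacement of $cub$ is $(i+1,0)$. If $u$ ends at $(0,i)$, that of $cua$ is $(0,i+1)$.

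A word ending on one of the axes factors uniquely into pieces. Indeed, after a step $c$ leading to a point $p$, the word must leave the quadrant $p+\mathbb N^2$, and the first exit ends the piece. Conversely, a product of pieces is a word as soon as all its partial products end in the first quadrant. No factor $cb$ can be created, since no piece ends with $c$.

Let $\cW(k,r)$ be the class of words ending at $(0,k)$ that have at least $r$ pieces, the last $r$ of which are horizontal. Let $\cX(r)\subset\cW(0,r)$ consist of the words with exactly $r$ pieces. Note that $\cW(k,0)$ is the class of Lemma~\ref{lem:words}, and that $\cX(0)$ contains only the empty word.

\begin{prop}\label{prop:words}
For $k,r\ge0$,
\begin{equation}\label{W1}
\cW(k,r)\cong\mathbf 1_{k=0}\,\cX(r)+\cW(k+1,r)+\cW(k,r+1)+\tau\sum_{i+j=k-1}\cW(i,0)\times\cW(j,r),
\end{equation}
and this bijection is the identity on $\cX(r)$. For $r\ge1$,
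\begin{equation}\label{W2}
\cX(r)\cong\tau\sum_{p+q=r-2}\bigl(\cW(0,p)\setminus\cX(p)\bigr)\times\cX(q).
\end{equation}
\end{prop}

\begin{proof}
For~\eqref{W1}, consider the piece that precedes the last $r$ ones. If there is none, the word is in $\cX(r)$. If it is horizontal, the word is in $\cW(k,r+1)$. If it is $b$, we erase it and get an arbitrary word of $\cW(k+1,r)$. If it is $cua$ with $u\in\cW(i,0)$, we erase it and get an arbitrary word of $\cW(k-i-1,r)$.

For~\eqref{W2}, cut a word of $\cX(r)$ at its first return to the origin. The only horizontal piece that moves left is $a$. Hence the word reads $cub\cdot v\cdot a\cdot v'$, where $cub$ is a piece, $v$ is formed of $p$ horizontal pieces, and $v'\in\cX(q)$ with $p+q=r-2$. Then $uv$ belongs to $\cW(0,p)$, and not to $\cX(p)$ because $u$ is non-empty. Conversely, any word of $\cW(0,p)\setminus\cX(p)$ gives back $u$ and $v$ when we split off its last $p$ pieces.
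\end{proof}

\subsection{Arch diagrams}
We now define the counterpart of $\cW(k,r)$ for maps. A \emph{diagram} of $\cA(k,r)$ consists of the following data.
\begin{itemize}
\item There are $r$ disjoint arches in the upper half-plane, which match the points $1,\dots,2r$ of a horizontal line. They cut the half-plane into $r+1$ regions.
\item Each arch bears a finite sequence of \emph{ticks}. A tick points either \emph{outward} or \emph{inward}, that is, into the region above or below the arch.
\item Each region holds a cactus. Its half-perimeter is the number of ticks pointing into the region, increased by $k$ for the unbounded region.
\end{itemize}
The size of a diagram is $r$ plus the total size of its cacti. In particular, $\cA(k,0)=\cD_k$. One may picture a quadrangulation whose boundary has $2r$ consecutive black edges and $2k$ other edges. The arches are then the walls that end on the boundary, and the ticks are the white corners along them. The proofs use only the above definition.

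A \emph{peak at position $p$} is an arch $\{p,p+1\}$ with no outward tick. It is determined by the cactus below it, which is arbitrary, so peaks form the class $\tau\cD$. A peak can be removed from a diagram, or inserted at any place on the line, without affecting the other arches and cacti.

Let $\cM(k,r)$ be the class of diagrams of $\cA(k,r)$ with no peak at an odd position. Let $\cY(r)\subset\cM(0,r)$ consist of those whose unbounded region holds the trivial cactus.

\begin{prop}\label{prop:M1}
For $k,r\ge0$,
\begin{equation}\label{M1}
\cM(k,r)\cong\mathbf 1_{k=0}\,\cY(r)+\cM(k+1,r)+\cM(k,r+1)+\tau\sum_{i+j=k-1}\cM(i,0)\times\cM(j,r),
\end{equation}
and this bijection is the identity on $\cY(r)$.
\end{prop}

\begin{proof}
Take a diagram of $\cM(k,r)$, and number $1,\dots,m$, from left to right, the ticks that point into the unbounded region. This region holds a cactus $C\in\cD_{k+m}$, to which we apply Proposition~\ref{prop:tutte}. There are five cases.

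(i) If $C$ is trivial, the diagram is in $\cY(r)$.

(ii) If $C$ gives a cactus of $\cD_{k+m+1}$, we put it in place of $C$. We obtain an arbitrary diagram of $\cM(k+1,r)$.

(iii) If $C$ gives a pair $(C_1,C_2)\in\cD_i\times\cD_{k+m-1-i}$ with $i<k$, we set $C_1$ aside and put $C_2$ in place of $C$. We obtain an arbitrary element of $\cM(i,0)\times\cM(k-1-i,r)$.

(iv) Suppose that $C$ gives such a pair with $i\ge k$. Let $h=i-k+1$, so that $1\le h\le m$. The $h$th tick lies on an outermost arch $\{p,q\}$, with $p<q$. We erase this tick and cut the arch there. We then pull the two loose ends over the arches lying to the right, and attach them to two new points. This creates the arches $\{p,2r+2\}$ and $\{q,2r+1\}$ (Figure~\ref{fig:cut}).

The region that was below $\{p,q\}$ now lies between the two new arches. It receives the same ticks as before, and keeps its cactus. The unbounded region receives $h-1$ ticks, and we put $C_1$ in it. The region below $\{q,2r+1\}$ receives $m-h$ ticks, and we put $C_2$ in it. The half-perimeters are correct, and the new arch accounts for the factor $\tau$ in~\eqref{tutte}. The only peak that can appear is at the even position $2r$.

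Conversely, take a diagram of $\cM(k,r+1)$ in which $2r+1$ and $2r+2$ are not matched together. Join the two arches ending at these points, and put an outward tick at the junction. The resulting arch is not a peak, and this undoes the construction. Hence case (iv) gives each such diagram exactly once.

(v) Finally, $C$ may give a sequence of $\cS(m',\ell)$ with $m'\ge1$, a cactus of $\cD_{k+m+m'}$ and a cactus of $\cD_\ell$. We add the arch $\{2r+1,2r+2\}$, with ticks given by the sequence, and put the two cacti above and below it. The condition $m'\ge1$ says precisely that this arch is not a peak. Hence we obtain each remaining diagram of $\cM(k,r+1)$ exactly once.
\end{proof}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=.62]
\draw (.3,0)--(5.7,0);
\draw[thick] (1,0) arc (180:0:1);
\draw[thick] (4,0) arc (180:0:.5);
\draw[->] (2,1)--(2,1.7);
\node at (2,.4) {$C'$};
\node at (4.3,1.7) {$C$};
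\node[below] at (1,0) {\small $p$};
\node[below] at (3,0) {\small $q$};
\node at (6.8,1) {$\longmapsto$};
\begin{scope}[xshift=7.7cm]
\draw (.3,0)--(8.7,0);
\draw[thick] (1,0) .. controls (1,3.6) and (8,3.6) .. (8,0);
\draw[thick] (3,0) .. controls (3,2) and (6.2,2) .. (6.2,0);
\draw[thick] (4,0) arc (180:0:.5);
\node at (1,2.4) {$C_1$};
\node at (2.1,.6) {$C'$};
\node at (5.45,.6) {$C_2$};
\node[below] at (1,0) {\small $p$};
\node[below] at (3,0) {\small $q$};
\node[below] at (6.2,0) {\small $2r{+}1$};
\node[below] at (8,0) {\small $2r{+}2$};
\end{scope}
\end{tikzpicture}
\caption{Case (iv): cutting an arch at an outward tick.}
\label{fig:cut}
\end{figure}

\subsection{Sliding peaks}

\begin{prop}\label{prop:M2}
For $r\ge1$,
\begin{equation}\label{M2}
\cY(r)\cong\tau\sum_{p+q=r-2}\bigl(\cM(0,p)\setminus\cY(p)\bigr)\times\cY(q).
\end{equation}
\end{prop}

\begin{proof}
In a diagram of $\cY(r)$, the arch starting at $1$ has no outward tick and is not a peak. It therefore ends at a point $2p+4$, with $p\ge0$. To its right lies an arbitrary diagram of $\cY(r-p-2)$. If it bears $k$ ticks, then below it lies an arbitrary diagram of $\cA(k,p+1)$ with no peak at positions $2,4,\dots,2p$ (the parity changes because we renumber the points). Call this class $\cA^{\rm even}(k,p)$. It remains to prove that
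\begin{equation}\label{goal}
\sum_{k\ge0}\cA^{\rm even}(k,p)\cong\cM(0,p)\setminus\cY(p).
\end{equation}

For $1\le j\le2p$, define an involution $s_j$ on $\cA(k,p+1)$ as follows. If there is a peak at position $j$, remove it and insert it at position $j+1$. If there is a peak at position $j+1$, move it likewise to position $j$. Otherwise do nothing. The first two cases exclude each other. The map $s_j$ exchanges the conditions ``no peak at $j$'' and ``no peak at $j+1$''. It only involves the points $j,j+1,j+2$, so it does not affect peaks at positions at most $j-2$ or at least $j+3$.

Applying $s_1,s_3,\dots,s_{2p-1}$ in this order thus maps $\cA^{\rm even}(k,p)$ bijectively onto the diagrams with no peak at $1,3,\dots,2p-1$. Such a diagram may or may not have a peak at $2p+1$, so
\[
\cA^{\rm even}(k,p)\cong\cM(k,p+1)+\tau\,\cD\times\cM(k,p).
\]
On the other hand, apply~\eqref{M1} to a diagram of $\cM(0,p)\setminus\cY(p)$, and repeat as long as case (ii) occurs. The process stops, because the diagrams of $\cM(k,p)$ have size at least $k$. This gives
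\[
\cM(0,p)\setminus\cY(p)\cong\sum_{k\ge0}\cM(k,p+1)+\tau\sum_{i,j\ge0}\cD_i\times\cM(j,p).
\]
Comparing the last two displays proves~\eqref{goal}.
\end{proof}

The last display is where the condition on outer lengths pays off. The pairs produced by deleting a bridge correspond exactly to the forbidden peaks.

\subsection{End of the proof of Theorem~\ref{thm:main}}
We construct size-preserving bijections $\Phi_{k,r}:\cW(k,r)\to\cM(k,r)$ such that $\Phi_{0,r}$ maps $\cX(r)$ onto $\cY(r)$. The empty word of $\cX(0)$ is sent to the trivial cactus. Assume that all the $\Phi_{k,r}$ are defined in sizes less than $n$. Then~\eqref{W2} and~\eqref{M2} define $\Phi_{0,r}$ on the words of $\cX(r)$ of size $n$.

If $k>n$ or $r>n$, neither $\cW(k,r)$ nor $\cM(k,r)$ has an element of size $n$. (For words, note that each horizontal piece contains a letter $a$.) We can therefore use~\eqref{W1} and~\eqref{M1} to define $\Phi_{k,r}$ in size $n$, by descending induction on $k+r$.

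Since $\cM(k,0)=\cD_k$, composing the bijection of Lemma~\ref{lem:words} with $\Phi_{k,0}$ proves the theorem.\qed

\section{Algebraicity}\label{sec:alg}

Let $G=\sum_ng_n\tau^n=\sum_kd_k$ be the generating function of cacti, and let $N=d_0$ be that of sequences of branches. Peaks are counted by $f=\tau G$. The results of the following theorem are known~\cite{BK,BMgessel}. Our purpose is to show that they follow from the maps.

\begin{theorem}\label{thm:alg}
Let $T$ be the power series in $\tau$ with constant term $1$ such that
\begin{equation}\label{T}
\tau=\frac{(T-1)(T+3)^3}{256\,T^3}.
\end{equation}
Then
\begin{equation}\label{NG}
N=2-\frac{16\,(T^2+3)}{(T+3)^3},\qquad 1+2\tau G=\frac{T^2+6T-3}{4\,T^{3/2}} .
\end{equation}
Formula~\eqref{gessel} holds, and $Q(x,y;t)$ is algebraic.
\end{theorem}

\subsection{Deleting a tick: an equation with one catalytic variable}
Let $P(x)$ count the words ending on the $x$-axis, with $x$ recording the final abscissa. Define
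\[
\lambda(x)=\bx+f+\tau x\,(P(x)-1),\qquad \sigma(x)=\bx+\tau x .
\]

\begin{prop}\label{prop:cubic}
We have
\begin{equation}\label{cubic}
\sigma^2-\sigma=\varphi(\lambda),\qquad\text{where}\quad\varphi(\lambda)=\lambda^2-(1+2f)\lambda+\gamma-\frac\kappa\lambda,
\end{equation}
with $\gamma=f^2+f+4\tau-2\tau N$ and $\kappa=\tau(N-2d_1)$.
\end{prop}

Up to a change of variables, this is the cubic equation obtained in~\cite{BMgessel} by the kernel method, and in~\cite{BBMR} with invariants.

\begin{proof}
Take a diagram of $\cA(0,r)$ with $r\ge1$, and consider the arch starting at $1$. If it has no tick, we erase it and get two independent diagrams. If its first tick points outward, we erase this tick and get an arbitrary diagram of $\cA(1,r)$. If its first tick points inward, we move the point $1$ to the right end of the line, so that the region below the arch becomes the unbounded one. Erasing the tick then gives again an arbitrary diagram of $\cA(1,r)$. Hence
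\begin{equation}\label{del}
\cA(0,r)\cong\tau\sum_{p+q=r-1}\cA(0,p)\times\cA(0,q)+\cA(1,r)+\cA(1,r).
\end{equation}

Let $A_k(v)$, $M_k(v)$ and $Y(v)$ be the generating functions of $\sum_r\cA(k,r)$, $\sum_r\cM(k,r)$ and $\sum_r\cY(r)$, where a diagram with $r$ arches has weight $v^{r+1}$. Then~\eqref{del} reads
\[
A_0=(N-2d_1)v+\tau A_0^2+2A_1 .
\]
Every diagram is obtained in a unique way from a diagram of some $\cM(k,r)$ by inserting a sequence of peaks at each of the $r+1$ places that have an even number of points on their left. Thus $M_k(v)=A_k\bigl(1/(\bar v+f)\bigr)$. Together with~\eqref{M1} at $k=0$ and~\eqref{M2}, this gives
\begin{align}
M_0&=\frac{N-2d_1}{\bar v+f}+\tau M_0^2+2M_1,\label{e1}\\
M_0&=Y+M_1+\bar vM_0-N,\label{e2}\\
Y&=v+\tau v\,(M_0-Y)\,Y.\label{e3}
\end{align}

We take $x=Y(v)=v+O(v^2)$ as a new variable. By the bijections $\Phi_{0,r}$, the series $M_0$ and $Y$ also count $\sum_r\cW(0,r)$ and $\sum_r\cX(r)$. A word of $\cW(0,r)$ is a word ending at some point $(i,0)$, followed by $r$ horizontal pieces leading to the origin. Cutting these pieces at the first passages through $i-1,\dots,0$ shows that $M_0=xP(x)$. Hence~\eqref{e3} gives
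\[
\tau M_0=\bar v-\bx+\tau x,\qquad \bar v+f=\lambda(x).
\]
Eliminate $M_1$ between~\eqref{e1} and~\eqref{e2}, and multiply by $\tau$:
\[
\tau M_0\,(\tau M_0+1-2\bar v)-2\tau x+2\tau N+\kappa/\lambda=0 .
\]
Substituting the value of $\tau M_0$, and using $(\bx-\tau x)^2=\sigma^2-4\tau$, we obtain
\[
\sigma^2-\sigma=\bar v^2-\bar v+4\tau-2\tau N-\kappa/\lambda,
\]
which is~\eqref{cubic}.
\end{proof}

\subsection{Solving the equation}
We follow the generalized quadratic method of~\cite{BMJ}. A non-empty word ending on the $x$-axis contains a letter $a$, so each monomial $\tau^nx^i$ of $P-1$ satisfies $i\le n-1$. In~\eqref{cubic} and its derivative
\[
(2\sigma-1)\,\sigma'=\varphi'(\lambda)\,\lambda',
\]
we may therefore substitute $x=\pm1/t$, which cancels $\sigma'$. We may also substitute the series $x=2+O(\tau)$ for which $\sigma=1/2$. The corresponding values of $\lambda$ are
\[
\lambda_\pm=\pm t+t^2+O(t^3),\qquad\lambda_0=\tfrac12+O(\tau).
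\]
The values of $\lambda'$ are $-t^2+O(t^4)$ and $-1/4+O(\tau)$, which are non-zero. Hence $\varphi'$ vanishes at $\lambda_+$, $\lambda_-$ and $\lambda_0$, and~\eqref{cubic} gives
\begin{equation}\label{values}
\varphi(\lambda_\pm)=4t^2\mp2t,\qquad\varphi(\lambda_0)=-1/4 .
\end{equation}

These three distinct series are the roots of $2\lambda^3-(1+2f)\lambda^2+\kappa$. Their sum is thus $e=f+1/2$, and their second elementary symmetric function is zero. At each root, $\varphi(\lambda)=3\lambda^2-4e\lambda+\gamma$. It follows that, for two distinct roots,
\begin{equation}\label{diff}
\varphi(\lambda_i)-\varphi(\lambda_j)=-\frac{(\lambda_i-\lambda_j)^3}{\lambda_i+\lambda_j}.
\end{equation}
Write $\lambda_\pm=q\,(s\pm1)$, where $q$ and $s$ are both of the form $t+O(t^2)$. Then $\lambda_0=q(1-s^2)/(2s)$. Using~\eqref{values} and~\eqref{diff} for the pairs $(\lambda_+,\lambda_-)$ and $(\lambda_+,\lambda_0)$, we find
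\[
q^2=ts,\qquad s\,(1-4t)^2=t\,(1+s)(1-3s)^3 .
\]
The second equation reads $(1+16\tau)\,s=t\,(1+18s^2-27s^4)$. It has a unique power series solution, namely
\[
s=\frac{16\,t\,T}{(T+3)^2},\qquad\text{for which}\quad s^2=\frac{T-1}{T(T+3)} .
\]
Indeed, with this value both sides equal $t\,(T^4+24T^3+18T^2-27)/\bigl(T^2(T+3)^2\bigr)$. Now
\[
1+2f=2e=\frac qs\,(1+3s^2).
\]
Moreover, since $\gamma=e^2-\frac14+4\tau-2\tau N$, the equation $\varphi(\lambda_0)=-1/4$ gives
\[
2\tau N=4\tau+(e-\lambda_0)(e-3\lambda_0)=4\tau-2ts\,(1-3s^2).
\]
These two identities are~\eqref{NG}.

Let $F=1+2\tau G$ and $\theta=\tau\,d/d\tau$. From~\eqref{T} and~\eqref{NG},
\begin{equation}\label{der}
\frac{d\tau}{dT}=\frac{(T-3)^2(T+3)^2}{256\,T^4},\qquad\frac{dF}{dT}=\frac{(T-3)^2}{8\,T^{5/2}},
\end{equation}
so that
\[
\theta F=\frac{(T-1)(T+3)}{8\,T^{3/2}},\qquad\theta^2F=\frac{(T-1)(T+3)(T^2-2T+9)}{16\,T^{3/2}(T-3)^2}.
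\]
The hypergeometric equation $\theta(\theta-\frac13)F=16\tau(\theta-\frac12)(\theta-\frac16)F$ then reduces to the identity
\[
3(T+1)(3-T)(T^2-2T+9)+4(T^4+18T^2-27)=(T+3)^2(T^2+6T-3).
\]
Thus $F={}_2F_1(-\frac12,-\frac16;\frac23;16\tau)$, which is equivalent to~\eqref{gessel}.

\subsection{Walks ending anywhere}
The series $f$, $\gamma$ and $\kappa=-2\lambda_0\lambda_+\lambda_-$ are algebraic, and so is $P(x)$ by~\eqref{cubic}. Let $K(x,w)$ count all words by size and endpoint, so that $K(x,0)=P(x)$. Adding one letter at a time, and never $b$ after $c$, gives
\begin{equation}\label{K}
\bigl(1-\bx-\bw-\tau x(w-1)\bigr)K(x,w)=1-\bx K(0,w)-\bw K(x,0).
\end{equation}
The left-hand side vanishes for an algebraic series $x=w/(w-1)+O(\tau)$. Hence $K(0,w)$, and then $K(x,w)$, are algebraic.

Setting $w=1$ in~\eqref{K} gives $K(x,0)=1+\bx\,(K(x,1)-K(0,1))$. Insert this in~\eqref{K}, set $w=1+y$, multiply by $1+\by$ and replace $x$ by $x/t$. We find that $K(x/t,1+y)$ satisfies
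\[
\bigl(1-t(x+xy+\bx+\bx\by)\bigr)Q(x,y)=1-t\bx(1+\by)Q(0,y)-t\bx\by\bigl(Q(x,0)-Q(0,0)\bigr),
\]
which is the step by step equation of Gessel's walks. Therefore $Q(x,y;t)=K(x/t,1+y)$, and Theorem~\ref{thm:alg} is proved. In particular, $Q(0,y;t)=\sum_kd_k(1+y)^k$.

\section{Criticality and the giant block}\label{sec:crit}

Let $b_n$ and $h_n$ be the numbers of buds and of trunks (of any perimeter) with $n$ non-root vertices. Their generating functions start as follows:
\[
B(z)=z+3z^2+17z^3+\cdots,\qquad H(z)=1+z+4z^2+25z^3+\cdots.
\]

\begin{theorem}\label{thm:crit}
Let $T$ be the power series in $z$ with constant term $1$ such that
\begin{equation}\label{z}
z=\frac{(T-1)(T^3+T^2+27T+3)}{128\,T^3}.
\end{equation}
Then
\[
B(z)=1-\frac{(T+3)^3}{2\,(T^3+T^2+27T+3)},\qquad 1+2zH(z)=\frac{T^2+6T-3}{4\,T^{3/2}} .
\]
Both $b_n$ and $h_n$ are asymptotic to positive constants times $(72/5)^n\,n^{-7/3}$.

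Moreover, let $0<\varepsilon<3/14$. With probability tending to $1$, the cactus of a uniform Gessel excursion of length $2n$ has a block whose number of non-root vertices lies between $(5/7-\varepsilon)n$ and $(5/7+\varepsilon)n$. Given this number, and given whether it is the trunk or a bud, this block is uniformly distributed.
\end{theorem}

For rooted maps carrying an Ising model, the exponent is $-5/2$ away from the critical temperature and $-7/3$ at this temperature~\cite{BoKaz}. In this sense our quadrangulations are critical, although they are counted without any weight. The second part of the theorem is an analogue of the classical results on the cores of random maps~\cite{BFSS}.

\subsection{Counting Ising quadrangulations}
By the definition of cacti, $N=1/(1-B(z))$ and $G=NH(z)$, where $z=\tau N$. Equivalently,
\begin{equation}\label{comp}
\tau=z-zB(z),\qquad f=zH(z).
\end{equation}
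The exact expressions now follow from~\eqref{T} and~\eqref{NG}. Differentiating~\eqref{z} gives
\[
\frac{dz}{dT}=\frac{(T-3)^2(T^2+6T+1)}{128\,T^4}.
\]
The finite critical values of~\eqref{z} are thus $z_c=5/72$, reached at $T=3$, and $-3/2\pm\sqrt2$. Since $3/2-\sqrt2>z_c$, the function $T(z)$ is analytic and non-zero in a disc of radius larger than $z_c$, slit along $[z_c,\infty)$. As $z$ increases on $[0,z_c]$, it increases from $1$ to $3$. Near $z_c$, the difference $3-T$ is a power series in $(1-z/z_c)^{1/3}$ with a non-zero linear term. By~\eqref{der},
\[
\frac{d\tau}{dz}=\frac{(T+3)^2}{2\,(T^2+6T+1)},\qquad\frac{dF}{dz}=\frac{16\,T^{3/2}}{T^2+6T+1},
\]
and both functions of $T$ have a non-zero derivative at $T=3$. Integrating, and using~\eqref{comp}, we get
\[
B(z)=\text{(affine function)}+B_*(1-z/z_c)^{4/3}+O\bigl(|1-z/z_c|^{5/3}\bigr)
\]
with $B_*\ne0$. The same holds for $H$, with a constant $H_*\neq0$. By the transfer theorem~\cite[Ch.~VI]{FS},
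\begin{equation}\label{asympt}
b_n\sim\frac{B_*}{\Gamma(-4/3)}\,z_c^{-n}n^{-7/3},\qquad h_n\sim\frac{H_*}{\Gamma(-4/3)}\,z_c^{-n}n^{-7/3}.
\end{equation}

\subsection{The giant block}
At $z=z_c$ we have $\tau=\tau_c=1/16$, $N=N_c=10/9$ and $d\tau/dz=9/14$. Hence
\[
\mu:=\frac{\tau_c}{z_c}\,\frac{dz}{d\tau}(\tau_c)=\frac75 .
\]
Since $F$ is hypergeometric, $G$ has an expansion of the above form at $\tau_c$, with a constant $G_*$, and $g_n\sim G_*\tau_c^{-n}n^{-7/3}/\Gamma(-4/3)$. Comparing the terms in $(1-z/z_c)^{4/3}$ on both sides of $f(z-zB(z))=zH(z)$ gives
\begin{equation}\label{const}
G_*=\mu^{4/3}N_c\,\bigl(H_*+f'(\tau_c)B_*\bigr).
\end{equation}

The cacti whose trunk has $m$ non-root vertices are counted by $h_mNz^m$. Those with a marked bud having $m$ non-root vertices are counted by $b_mNf'z^m$. Indeed, removing the branch of this bud and the branches that follow it in its sequence leaves a cactus with a marked vertex, and these are counted by $f'=(\tau G)'$. Every trunk, and every bud, of a given size contributes equally to these counts. This proves the uniformity statement.

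Let $I$ be the set of integers $m$ with $|m-n/\mu|\le\varepsilon n$. Since $5/7-\varepsilon>1/2$, at most one block has its number of non-root vertices in $I$. The probability that there is one is therefore
\[
p_n(\varepsilon)=\frac1{g_n}\sum_{m\in I}[\tau^n]\,\bigl(h_mN+b_mNf'\bigr)z^m .
\]
Let $U$ be $N$ or $Nf'$. It has non-negative coefficients and is finite at $\tau_c$. Then
\[
[\tau^n]\,Uz^m=U(\tau_c)\,z_c^m\,\tau_c^{-n}\;\mathbb P(X_0+X_1+\cdots+X_m=n),
\]
where the $X_i$ are independent, $X_0$ has probability generating function $U(\tau_cw)/U(\tau_c)$, and the others have probability generating function $z(\tau_cw)/z_c$. The latter variables are positive and aperiodic, with mean $\mu$. By the renewal theorem~\cite[Ch.~XIII]{Feller}, the sum of these probabilities over all $m$ tends to $1/\mu$. The events involved are disjoint, so by the law of large numbers the terms with $m\notin I$ contribute $o(1)$. With~\eqref{asympt} and~\eqref{const}, this gives
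\[
\liminf_n p_n(\varepsilon)\ge\frac{N_c\bigl(H_*+f'(\tau_c)B_*\bigr)}{\mu\,G_*}\Bigl(\frac1\mu+\varepsilon\Bigr)^{-7/3}=(1+\mu\varepsilon)^{-7/3}.
\]
Since $p_n(\varepsilon)$ increases with $\varepsilon$, it tends to $1$ for every $\varepsilon$. This completes the proof of Theorem~\ref{thm:crit}.

\section{Questions and perspectives}\label{sec:final}

\subsection{About the present paper}
Our bijection is recursive. It would be useful to have a description that builds the cactus while reading the walk once, as in~\cite{Bernardi}.

The derivation of~\eqref{cubic} is combinatorial, but its solution is not. Some algebra seems unavoidable here. The exponents of series defined by unambiguous context-free grammars are dyadic~\cite{BD}, so no such grammar generates Gessel's excursions. Ising maps of bounded degree are counted by trees after a change of variables~\cite{BMS}, and one may look for a similar account of~\eqref{z}.

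For walks avoiding a quadrant, Theorem~\ref{thm:main} interprets only the difference $c_{-1,0}(2n)-c_{0,-1}(2n)$. The sum is also algebraic~\cite{BM}, and we have no bijective interpretation of it.

\subsection{Perspectives}
\begin{itemize}
\item Sheffield's encoding and those of~\cite{Bernardi,BHS} are starting points for the study of scaling limits~\cite{GHS}. Can Theorem~\ref{thm:main} play the same role for Liouville quantum gravity with parameter $\sqrt3$? One would first need to read the geometry of the giant block on the walk.
\item Giving the factor $cb$ a weight, instead of forbidding it, interpolates between Kreweras' model and Gessel's. Does the weighted model count maps as well?
\item The wedge of angle $5\pi/6$ should play for the three-state Potts model the role that Gessel's wedge, of angle $3\pi/4$, plays for the Ising model. Is there a bijection in that case?
\end{itemize}

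\end{document}
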